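\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[width=440pt, height=650pt, hcentering, vcentering]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\We}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PCAF}{\Proj(CA)(\F)}
\newcommand{\PCAfF}{\Proj(CA_f)(\F)}
\newcommand{\Proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The projective spectrum of the full Cartan algebra of a Kac-Moody group, and models of actions of the face monoid on the building}
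\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
C.~Mokler realized the building $\Omega$ of a symmetrizable Kac-Moody group, together with an action of the face monoid, as a dense part of the $\F$-valued points of the projective spectrum of the Cartan algebra $CA$. He asked whether $\Omega$ becomes the whole set of $\F$-valued points if $CA$ is replaced by the algebra $CA_f$ of full duals. We show that over $\C$ the answer is negative for every Kac-Moody group which is not of finite type: each point of $\Proj(CA)(\C)$ is the restriction of exactly $2^{|\C|}$ points of $\Proj(CA_f)(\C)$. Over any field of characteristic zero we identify $\Omega$ with the set of continuous $\F$-valued points of $\Proj(CA_f)$. We also show that Mokler's action is the only good action of the face monoid which has a model of this kind.
\end{abstract}

\section*{Introduction}

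Let $G$ be a symmetrizable Kac-Moody group over a field $\F$ of characteristic zero. Its face monoid $\GD$, introduced by C.~Mokler in \cite{M1}, has unit group $G$ and acts on the integrable irreducible highest weight modules $L(\La)$, $\La\in P^+$. In \cite{M2} Mokler studied the extensions to $\GD$ of the action of $G$ on its building
\[
 \Omega=\dot{\bigcup_{J\subseteq I}}\,G/P_J ,
\]
the union of the thin flag spaces. An extension is called good if it preserves the order of $\Omega$, and if the stabilizer of each $P_J$ is the standard parabolic submonoid $\widehat{P}_J$. He constructed two such extensions, good action 1 and good action 2.

The main result of \cite{M3} is a geometric model of good action 1. It uses the homogeneous prime ideals of the Cartan algebra $CA=\bigoplus_{\La\in P^+}L(\La)^{(*)}$, which is built from the restricted duals. The set $\PCAF$ of $\F$-valued points is the union of the thick flag spaces. It contains $\Omega$ as a dense $\GD$-invariant subset, on which $\GD$ acts by good action 1. Unless $G$ is of finite type, this subset is proper.

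The thick flag spaces are by now well understood. For arbitrary generalized Cartan matrices and algebraically closed fields of any characteristic, S.~Kato \cite{Kat} described the thick flag manifold of M.~Kashiwara \cite{Kas} as the multigraded Proj of the algebra of restricted duals. A.~Bouthier and E.~Vasserot \cite{BV} constructed it over the integers. On the thin flag variety, however, the sections of the dominant line bundles form the full duals $L(\La)^*$, by the Borel-Weil theorem of S.~Kumar and O.~Mathieu, see Section 8.3 of \cite{Ku}. The natural candidate for a model of $\Omega$ without additional points is therefore the {\it full Cartan algebra}
\[
 CA_f=\bigoplus_{\La\in P^+}L(\La)^* .
\]
Two questions were raised in \cite{M3}, the first in Section 5 (b), the second in the introduction. We know of no earlier answer to either.
\begin{itemize}
\item Is $\PCAfF$ the union of the thin flag spaces?
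\item Do the other good actions, in particular good action 2, have a natural model?
\end{itemize}
Let $\rho:\PCAfF\to\PCAF$ be the restriction map. We obtain the following results.
\begin{itemize}
\item[(i)] Let $\F=\C$, or more generally let $\F$ be algebraically closed with $|\F|^{\aleph_0}=|\F|$. If $G$ is not of finite type, then $\rho$ is surjective and every fibre has exactly $2^{|\F|}$ elements (Theorem \ref{main}). Over these fields the first question thus has a positive answer only in finite type. No algebra between $CA$ and $CA_f$ does better (Corollary \ref{answer}).
\item[(ii)] For every $\F$, the building is exactly the set of continuous points of $\PCAfF$, and $\GD$ acts on this set by good action 1 (Theorem \ref{exact}).
\item[(iii)] For every $\F$, good action 1 is the only good action which can be realized in the $\F$-valued points of the projective spectrum of any graded algebra made from restricted or full duals of modules in ${\mathcal O}^p_{int}$ (Theorem \ref{unique}).
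\end{itemize}

The main work lies in (i). It rests on Theorem \ref{ext}, which implies that every character of $\C[x_1,x_2,\ldots]$ extends to $\varprojlim\C[x_1,\ldots,x_n]$. The extension is built by transfinite induction, cutting with one general hypersurface at a time. The analogous problem for Fr\'echet algebras is Michael's problem, compare P.~G.~Dixon and J.~Esterle \cite{DE}. The closest algebraic result known to us is the theorem of D.~Erman, S.~Sam and A.~Snowden \cite{ESS} that the graded inverse limit of polynomial rings is a polynomial ring. It gives discontinuous points for the infinite-dimensional projective space. Its proof uses derivations of negative degree, which are not at our disposal for $CA_f$.

Result (ii) follows quickly from \cite{M3} and from the description of the orbit of a highest weight vector by D.~Peterson and V.~Kac \cite{PK}. We do not decide the first question for fields outside the class in (i), such as $\mathbb{Q}$ or $\mathbb{R}$.

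\section{Preliminaries}\label{prel}

We keep the notation of Section 1 of \cite{M3}, where references for the facts on groups and monoids recalled here can be found. The field $\F$ has characteristic zero.\medskip

{\bf The starting data:} $A$ is a symmetrizable generalized Cartan matrix with finite index set $I$. It is of {\it finite type} if all its components are. The weight lattice $P$ and its dual $H$ contain the linearly independent simple roots $\al_i$ and coroots $h_i$, $i\in I$. We fix $\La_i\in P$ with $\La_i(h_j)=\delta_{ij}$. We denote the Kac-Moody algebra by $\g$, its Chevalley generators by $e_i$, $f_i$, and its Weyl group by $\We$. For $J\subseteq I$ set
\[
 P^+(J):=\{\La\in P^+\mid \La(h_j)=0\mbox{ for all }j\in J\}.
\]
A sum of two dominant weights lies in $P^+(J)$ if and only if both summands do. We call $\La\in P^+(J)$ {\it $J$-regular} if $\La(h_i)>0$ for all $i\notin J$.\medskip

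{\bf The modules:} The objects of ${\mathcal O}^p_{int}$ are the integrable modules $V$ with finite-dimensional weight spaces, whose weights lie below finitely many weights. They are direct sums of modules $L(\La)$. We write
\[
 V^{(*)}=\bigoplus_\lambda V_\lambda^*\subseteq V^*,\qquad V\subseteq V_f=\prod_\lambda V_\lambda=(V^{(*)})^*.
\]
Fix highest weight vectors $v_\La\in L(\La)$. The weight $\La-\beta$ of $L(\La)$ has {\it depth} $\hgt(\beta)$. A vector of $L(\La)_f$ has {\it depth at least $k$} if its components of depth less than $k$ vanish. Each $\phi\in L(\La)^{(*)}$ kills all vectors of sufficiently large depth.\medskip

{\bf The groups:} The minimal Kac-Moody group $G$ has the usual subgroups $T$, $N$, $U$, $U^-$, $B=TU$ and $P_J$. We write $n_w\in N$ for a representative of $w\in\We$. The completion $G_{fp}\supseteq G$ in the positive direction acts on $L(\La)$. Its standard parabolic subgroups are denoted by $(P_{fp})_J$. The completion $G_{fn}\supseteq G$ in the negative direction acts on $L(\La)_f$ and contains $U_f^-=\exp(\prod_{\beta>0}\g_{-\beta})$. It equals $G$ only in finite type. We have
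\begin{equation}\label{dec}
 G_{fn}=G\,U_f^-=U_f^-NU,\qquad n_wU_f^-n_w^{-1}\subseteq U\,U_f^-\quad(w\in\We).
\end{equation}
The inclusion comes from the decomposition $U_f^-=(U_f^-\cap w^{-1}Uw)(U_f^-\cap w^{-1}U_f^-w)$.

For $J$-regular $\La$ the stabilizer of the line $\F v_\La$ is $P_J$ in $G$. In $G_{fn}$ it is a subgroup $(P_{fn})_J$ which does not depend on $\La$, and $(P_{fn})_\emptyset=B$ (\cite{M3}, Theorem 3.1). The building $\Omega$ is ordered by reverse inclusion of cosets.\medskip

{\bf The face monoid:} $\GD$ is generated by $G$ and the idempotents $e(R)$, where $R$ is a face of the Tits cone. On a module in ${\mathcal O}^p_{int}$, the element $e(R)$ fixes the weight spaces with weight in $R$ and kills the others. Every element of $\GD$ has the form $g_1e(R(\Th))g_2$, with $g_1,g_2\in G$ and $\Th\subseteq I$ special, i.e., without components of finite type.

Let $\Th^\bot$ be the set of $i\in I$ with $a_{ij}=0$ for all $j\in\Th$. Given $hP_J\in\Omega$, write $g_2h=a\,n_y\,c$ with $a\in P^-_{\Th\cup\Th^\bot}$, $c\in P_J$, and $y$ a minimal representative in $\We_{\Th\cup\Th^\bot}\backslash\We/\We_J$. Let $red(y)$ be the set of indices in a reduced expression of $y$. {\it Good action 1} is given by
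\begin{equation}\label{ga}
 g_1e(R(\Th))g_2\cdot hP_J=g_1\,p^-_\Th(a)\,P_K,\qquad K:=\Th\cup J\cup red(y).
\end{equation}
Here $p^-_\Th(a)\in G$ is a projection of $a$, of which we need only the first of the following two facts. They are due to \cite{M2} and are recalled in the proof of Theorem 4.3 of \cite{M3}:
\begin{equation}\label{facts}
 e(R(\Th))\,a=p^-_\Th(a)\,e(R(\Th)),\qquad\quad
 y\La\in R(\Th)\iff\La\in P^+(K)\quad\mbox{for }\La\in P^+(J).
\end{equation}
The submonoid $\widehat P_K$ contains $P_K$ and $e(R(\Th))$.\medskip

{\bf The Cartan algebras and their points:} Let $\Phi:L(\La+M)\to L(\La)\otimes L(M)$ be the equivariant embedding with $\Phi(v_{\La+M})=v_\La\otimes v_M$. The product of $CA_f$ is $\phi\psi:=(\phi\otimes\psi)\circ\Phi$. Thus
\begin{equation}\label{prod}
 (\phi\psi)(gv_{\La+M})=\phi(gv_\La)\,\psi(gv_M)\qquad(\phi\in L(\La)^*,\ \psi\in L(M)^*,\ g\in G),
\end{equation}
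and $CA$ is a graded subalgebra.

For a graded algebra $D=\bigoplus D_\La$ we denote by $\Proj(D)$ the set of all homogeneous prime ideals $Q=\bigoplus Q_\La$. The set $\Proj(D)(\F)$ of $\F$-valued points consists of those with $\dim D_\La/Q_\La\leq1$ for all $\La$ (\cite{M3}, Theorem 2.1). By a {\it character} we mean a unital homomorphism of $\F$-algebras with values in $\F$. A character $\chi$ of $D$ defines the $\F$-valued point
\[
 Q(\chi):=\bigoplus_\La\,(\ker\chi\cap D_\La),
\]
which is prime by Theorem 2.3 of \cite{M3}.

For $g\in\GD$ or $g\in G_{fp}$ the map $\phi\mapsto\phi\circ g$ is an endomorphism of the graded algebra $CA_f$. Hence $\GD$ and $G_{fp}$ act on $\PCAfF$ by $gQ:=\{\phi\mid\phi\circ g\in Q\}$. In the same way $\GD$ and $G_{fn}$ act on $\PCAF$. The restriction map
\[
 \rho:\PCAfF\to\PCAF,\qquad \rho(Q):=Q\cap CA,
\]
is $\GD$-equivariant.

For $g\in G_{fn}$ and $J\subseteq I$ let $\chi_{g,J}$ be the character of $CA$ given on $\phi\in L(\La)^{(*)}$ by
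\[
 \chi_{g,J}(\phi):=\phi(gv_\La)\ \mbox{ if }\La\in P^+(J),\qquad \chi_{g,J}(\phi):=0\ \mbox{ otherwise}.
\]
Set $P(J):=Q(\chi_{1,J})$, so that $gP(J)=Q(\chi_{g,J})$. We use the following results of \cite{M3} (Theorem 3.9, Corollary 3.38, Corollary 4.2 and Theorem 4.3).

\begin{thm}[Mokler]\label{mok}
\begin{itemize}
\item[(a)] The map $g(P_{fn})_J\mapsto gP(J)$ is a bijection from $\dot{\bigcup}_{J\subseteq I}G_{fn}/(P_{fn})_J$ onto $\PCAF$.
\item[(b)] The map $\omega:\Omega\to\PCAF$, $gP_J\mapsto gP(J)$, is injective, and $x\leq x'$ if and only if $\omega(x)\supseteq\omega(x')$. It is $\GD$-equivariant for good action 1.
\end{itemize}
\end{thm}

\section{Characters of the coordinate ring of an infinite-dimensional affine space}\label{chars}

In this section, with the exception of the final remark, we assume:
\begin{equation}\tag{$*$}
 \F\mbox{ is algebraically closed, and }\kappa:=|\F|\mbox{ satisfies }\kappa^{\aleph_0}=\kappa .
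\end{equation}
In particular, $\F$ is uncountable. The condition holds for $\C$, and every field of characteristic zero has an extension for which it holds.

Let $\Af=\bigcup_n\Af_n$ be the space of finitely supported sequences $\xi=(\xi_1,\xi_2,\ldots)$ in $\F$, where $\Af_n\cong\F^n$ is defined by $\xi_j=0$ for $j>n$. A map from $\Af$ to a linear space is {\it polynomial} if its restriction to every $\Af_n$ is a polynomial map into a finite-dimensional subspace. The polynomial functions form the algebra
\[
 \F[\Af]=\varprojlim\,\F[x_1,\ldots,x_n],
\]
which has cardinality $\kappa^{\aleph_0}=\kappa$.

\subsection{Cells}

We call $Z\subseteq\Af$ a {\it cell} if $Z=\bigcup_{n\geq n_0}Z_n$, where the $Z_n\subseteq\Af_n$ are nonempty smooth irreducible locally closed subvarieties, $Z_n\subseteq Z_{n+1}$, and $\dim Z_n=n-r$ with $r$ independent of $n$. For an arbitrary sequence $a\in\F^\N$ and $m\in\N$, an example is
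\[
 E_m(a):=\{\xi\in\Af\mid\xi_j=a_j\mbox{ for all }j\leq m\}.
\]

\begin{lem}\label{cut}
Let $f\in\F[\Af]$ be nonconstant on the cell $Z$. For all but countably many $c\in\F$ the set $Z\cap f^{-1}(c)$ is nonempty, and is a disjoint union of finitely many cells $Y^1,\ldots,Y^s$ such that every cell contained in $Z\cap f^{-1}(c)$ lies in one of them.
\end{lem}

\Proof (a) By enlarging $n_0$ we may assume that $f$ is nonconstant on $Z_{n_0}$. Fix $n\geq n_0$. Let $p_n:C_n\to\F$ be the normalization of the affine line in the algebraic closure of $\F(f)$ in the function field of $Z_n$. It is a finite surjective morphism from an irreducible curve. Since $Z_n$ is normal, $f$ factors on $Z_n$ as $p_n\circ q_n$ with a morphism $q_n:Z_n\to C_n$.

The field $\F(C_n)$ is algebraically closed in $\F(Z_n)$, so the generic fibre of $q_n$ is geometrically irreducible. Together with generic smoothness this shows that all but finitely many fibres of $q_n$ are smooth and irreducible of dimension $n-r-1$. Moreover, $q_n$ is nonconstant on $Z_{n_0}$. Hence all but finitely many fibres meet $Z_{n_0}$.

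Let $c$ avoid the images under $p_n$ of the exceptional points, for all $n$. This excludes countably many values. Then each $Z_n\cap f^{-1}(c)$ is nonempty. Its irreducible components are pairwise disjoint and smooth of dimension $n-r-1$, and each of them meets $Z_{n_0}$.

(b) Inclusion maps the set of components of $Z_n\cap f^{-1}(c)$ to the set of components of $Z_{n+1}\cap f^{-1}(c)$. This map is surjective, because every component of the latter meets $Z_{n_0}\subseteq Z_n$. The sets are finite, so the map is bijective for large $n$. For these $n$ we number the components as $Y^1_n,\ldots,Y^s_n$ with $Y^i_n\subseteq Y^i_{n+1}$. Then the sets $Y^i:=\bigcup_nY^i_n$ are disjoint cells with union $Z\cap f^{-1}(c)$.

(c) Let $Z'=\bigcup_mZ'_m$ be a cell in $Z\cap f^{-1}(c)$. The variety $Z'_m$ is the union of the increasing sequence of constructible subsets $Z'_m\cap Z_n$. Over an uncountable algebraically closed field, an irreducible variety is not a countable union of proper closed subsets. By Noetherian induction, $Z'_m\subseteq Z_n$ for large $n$. Being irreducible, $Z'_m$ lies in some $Y^i_n$. The $Z'_m$ increase and the $Y^i$ are disjoint, so $i$ does not depend on $m$.
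\qed

A nonempty set $\cZ$ of cells is {\it directed} if the intersection of any two members contains a member. We say that $f\in\F[\Af]$ has the {\it value} $c$ along $\cZ$ if $f$ is constant equal to $c$ on some member of $\cZ$. The value is unique if it exists, and it is kept along every larger directed set. The functions which have a value form a subalgebra, on which the value is a character.

\begin{lem}\label{step}
Let $\cZ$ be an infinite directed set of cells with $|\cZ|<\kappa$, and suppose that $f\in\F[\Af]$ has no value along $\cZ$. For all $c\in\F$ outside a set of cardinality at most $|\cZ|$, there is a directed set $\cZ'\supseteq\cZ$ with $|\cZ'|=|\cZ|$ along which $f$ has the value $c$.
\end{lem}

\Proof The function $f$ is nonconstant on every $Z\in\cZ$. Let $c$ avoid the exceptional sets of Lemma \ref{cut} for all $Z\in\cZ$, and let $\pi(Z)$ be the finite nonempty set of cells into which $Z\cap f^{-1}(c)$ decomposes.

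If $Z'\subseteq Z$ are members of $\cZ$, then each element of $\pi(Z')$ lies in exactly one element of $\pi(Z)$. In this way the sets $\pi(Z)$ form an inverse system of finite nonempty sets over a directed set. Its limit is nonempty. So we can choose $Y_Z\in\pi(Z)$ such that $Z'\subseteq Z$ implies $Y_{Z'}\subseteq Y_Z$.

Set $\cZ':=\cZ\cup\{Y_Z\mid Z\in\cZ\}$. If $Z_3\subseteq Z_1\cap Z_2$ in $\cZ$, then $Y_{Z_3}\subseteq Y_{Z_1}\cap Y_{Z_2}\subseteq Z_1\cap Z_2$. Therefore $\cZ'$ is directed.
\qed

\subsection{The extension theorem}

\begin{thm}\label{ext}
Let $a\in\F^\N$. Let $L$ be a linear space of countable dimension, and let $v:\Af\to L$ be a polynomial map whose differential has infinite rank at every point. There is a set of $2^\kappa$ characters $\chi$ of $\F[\Af]$ with the following properties:
\begin{itemize}
\item[(a)] If $f$ is constant equal to $c$ on some $E_m(a)$, then $\chi(f)=c$.
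\item[(b)] The linear forms $\phi\mapsto\chi(\phi\circ v)$ on $L^*$ are pairwise distinct.
\end{itemize}
\end{thm}

\Proof We first show: if $\cZ$ is an infinite directed set of cells with $|\cZ|<\kappa$, then for some $\phi\in L^*$ the function $\phi\circ v$ has no value along $\cZ$.

Suppose that $v$ is constant on a cell $Z$, and let $p\in Z_{n_0}$. Then $dv_p$ kills the tangent space $T_pZ_n$, which has codimension $r$ in $\Af_n$, for all $n\geq n_0$. So $dv_p$ has rank at most $r$, a contradiction. We may therefore choose for every $Z\in\cZ$ a nonzero difference $d_Z$ of two elements of $v(Z)$.

Fix a basis of $L$, and let $\F_0\subseteq\F$ be the subfield generated by the coordinates of all $d_Z$. Since $|\F_0|<\kappa$, the field $\F$ has infinite dimension over $\F_0$. Choose $\phi\in L^*$ whose values on the basis are linearly independent over $\F_0$. Then $\phi(d_Z)\neq0$ for all $Z\in\cZ$, as required.

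Now enumerate $\F[\Af]=\{f_\nu\mid\nu<\kappa\}$. For every ordinal $\nu\leq\kappa$ and every $s\in\{0,1\}^\nu$ we construct a directed set of cells $\cZ_s$. It will have cardinality at most $\max(|\nu|,\aleph_0)$, and will contain the sets attached to the initial segments of $s$.

We start with $\{E_m(a)\mid m\in\N\}$ and take unions at limit ordinals. Let $s\in\{0,1\}^\nu$ with $\nu<\kappa$. If $f_\nu$ has no value along $\cZ_s$, enlarge $\cZ_s$ by Lemma \ref{step} so that it gets one. Next choose $\phi\in L^*$ such that $\phi\circ v$ has no value along the resulting set. Apply Lemma \ref{step} to $\phi\circ v$ with two different constants, and call the results $\cZ_{s0}$ and $\cZ_{s1}$.

For $s\in\{0,1\}^\kappa$ every function has a value along $\cZ_s$. This defines a character $\chi_s$ satisfying (a). If $s\neq s'$, then $\chi_s$ and $\chi_{s'}$ differ on the function $\phi\circ v$ chosen at the first place where $s$ and $s'$ differ.
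\qed

\begin{rem}\label{real}\rm
Some hypothesis on the field is needed, as the following example in the spirit of \cite{DE} shows. Over $\mathbb{R}$, the recursion $f_n=1+x_nf_{n+1}^2$ defines elements $f_n\in\mathbb{R}[\Af]$, with $f_n=1$ on $\Af_{n-1}$. Suppose a character satisfies $\chi(x_n)=1$ for all $n$. Then the real numbers $t_n:=\chi(f_n)$ satisfy $t_n\geq1$ and $t_n=1+t_{n+1}^2\geq t_{n+1}+\frac34$ for all $n$. This is impossible.
\end{rem}

\section{The $\F$-valued points of the projective spectrum of the full Cartan algebra}

\subsection{The continuous points}

In this subsection $\F$ is any field of characteristic zero. For a vector $x$ we denote by $x^\bot$ its annihilator in the dual space under consideration. We call $Q\in\PCAfF$ {\it continuous} if for every $\La\in P^+$ we have $Q_\La=x_\La^\bot$ for some $x_\La\in L(\La)$, possibly zero. Equivalently, every $Q_\La$ is closed in $L(\La)^*$ for the topology of pointwise convergence.

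The next lemma is a form of the description of $GL(\La)_\La$ by quadratic equations in \cite{PK}. We include a short derivation from Theorem \ref{mok}.

\begin{lem}\label{thin}
Let $g\in G_{fn}$ and $J\subseteq I$. If $gv_\La\in L(\La)$ for all $\La\in P^+(J)$, then $gP(J)\in\omega(\Omega)$.
\end{lem}

\Proof Choose a total order on the root lattice which is compatible with addition and refines the order by height. For $\La\in P^+(J)$ put $x_\La:=gv_\La$. Let $x'_\La$ be its nonzero component of weight $\La-\beta$ with $\beta$ maximal. The map $\Phi$ is injective and preserves weights. Hence $\Phi(x_{\La+M})=x_\La\otimes x_M$ implies $\Phi(x'_{\La+M})=x'_\La\otimes x'_M$.

So evaluation at the $x'_\La$, extended by zero outside $P^+(J)$, is a character of $CA$. By Theorem \ref{mok} (a) its point is $g'P(J)$ for some $g'\in G_{fn}=U_f^-NU$.

Fix a $J$-regular $\La$. The vector $g'v_\La$ has a nonzero component of weight $w\La$ for some $w\in\We$, and it is a multiple of the weight vector $x'_\La$. Thus $x'_\La$ has weight $w\La$. It follows that $n_w^{-1}x_\La\in U_f^-Nv_\La$ has a nonzero component of weight $\La$, which forces $n_w^{-1}x_\La\in\F^\times U_f^-v_\La$. By (\ref{dec}) we get
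\[
 x_\La=u_1u_2x''\qquad\mbox{with }u_1\in U,\ u_2\in U_f^-,\ x''\in\F^\times n_wv_\La .
\]
No component of $x_\La$, and hence none of $u_1^{-1}x_\La=u_2x''$, is deeper than $w\La$. But all components of $u_2x''-x''$ are deeper than $w\La$. Therefore $u_2x''=x''$ and $gv_\La\in\F^\times u_1n_wv_\La$. This means $g\in u_1n_w(P_{fn})_J$, so $gP(J)=u_1n_wP(J)$.
\qed

\begin{lem}\label{torus}
Let $V$ be a module in ${\mathcal O}^p_{int}$, and let $D$ be $V^*$ or $V^{(*)}$. Every $T$-stable hyperplane of $D$ is the annihilator of a weight vector of $V$.
\end{lem}

\Proof Choose $h\in H$ with $\al_i(h)>0$ for all $i\in I$. Let $t\in T$ be the element which acts on $V_\lambda$ by $2^{\lambda(h)}$. All eigenspaces $V[c]$ of $t$ are finite-dimensional.

Write the hyperplane as the kernel of a linear form $\chi$. There is $c\in\F$ with $\chi(\phi\circ t)=c\,\chi(\phi)$ for all $\phi\in D$. The operator $\phi\mapsto\phi\circ t-c\phi$ acts by a nonzero scalar on each $V[c']^*$ with $c'\neq c$. So it is bijective on the annihilator of $V[c]$ in $D$. Hence $\chi$ vanishes on this annihilator, and is the evaluation at some $x\in V[c]$. The line $\F x$ is $T$-stable, so $x$ is a weight vector.
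\qed

\begin{thm}\label{exact}
\begin{itemize}
\item[(a)] The continuous points form a $\GD$-invariant subset of $\PCAfF$, which $\rho$ maps bijectively onto $\omega(\Omega)$. The resulting bijection $\omega_f$ from $\Omega$ onto the continuous points is equivariant for good action 1, and $x\leq x'$ if and only if $\omega_f(x)\supseteq\omega_f(x')$.
\item[(b)] The continuous points form a $G_{fp}$-space isomorphic to $\dot{\bigcup}_{J\subseteq I}G_{fp}/(P_{fp})_J$.
\item[(c)] A point of $\PCAfF$ is continuous if and only if it is fixed by a $G$-conjugate of $T$.
\end{itemize}
\end{thm}

\Proof To (a): If $Q_\La=x_\La^\bot$ and $g\in\GD\cup G_{fp}$, then $(gQ)_\La=(gx_\La)^\bot$. This gives the invariance. For $x,x'\in L(\La)$, the inclusion $x^\bot\supseteq x'^\bot$ is equivalent to $x\in\F x'$, whether the annihilators are taken in $L(\La)^*$ or in $L(\La)^{(*)}$. Hence on the continuous points $\rho$ is injective, and it preserves and reflects inclusions.

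For $g\in G$ the formula defining $\chi_{g,J}$ makes sense on $CA_f$, and it gives a character by (\ref{prod}). Its point is continuous and lies over $gP(J)$. Conversely, let $Q$ be continuous, and write $\rho(Q)=gP(J)$ with $g\in G_{fn}$. For $\La\in P^+(J)$ the vectors $gv_\La$ and $x_\La$ have the same annihilator in $L(\La)^{(*)}$, so $gv_\La\in L(\La)$. By Lemma \ref{thin} we get $\rho(Q)\in\omega(\Omega)$. The remaining statements follow from Theorem \ref{mok} (b).

To (b): The set $\omega_f(G/P_J)$ consists of the continuous points with $\{\La\mid x_\La\neq0\}=P^+(J)$. So it is $G_{fp}$-invariant, and it is a single orbit. The stabilizer of $\omega_f(P_J)$ contains the Borel subgroup $(P_{fp})_\emptyset$. It contains a representative of the simple reflection $\sigma_j$ exactly for $j\in J$. Hence it equals $(P_{fp})_J$.

To (c): The point $\omega_f(gP_J)$ is fixed by $gTg^{-1}$. The converse follows from Lemma \ref{torus} and the $G$-invariance in (a).
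\qed

\subsection{Products of polynomial curves}

For the rest of this section we assume $(*)$. A {\it polynomial curve} in $G$ is a map
\[
 g(t)=\exp(p_1(t)x_1)\cdots\exp(p_r(t)x_r),\qquad t\in\F,
\]
where the $x_l$ are root vectors of real roots and the $p_l$ are polynomials with $p_l(0)=0$. If $y$ is a vector in an integrable module, then $g(t)y$ is a polynomial in $t$ with constant term $y$. We denote its linear coefficient by $\dot gy$.

Let $g_1,g_2,\ldots$ be a sequence of polynomial curves. For $\xi\in\Af$ the product
\[
 g(\xi):=g_1(\xi_1)\,g_2(\xi_2)\,g_3(\xi_3)\cdots
\]
has only finitely many factors different from $1$, and $\xi\mapsto g(\xi)v_\La$ is a polynomial map. For $K\subseteq I$ define a linear map $\gamma_K:CA_f\to\F[\Af]$ on $\phi\in L(\La)^*$ by
\[
 \gamma_K(\phi)(\xi):=\phi(g(\xi)v_\La)\ \mbox{ if }\La\in P^+(K),\qquad\gamma_K(\phi):=0\ \mbox{ otherwise}.
\]
By (\ref{prod}) it is a homomorphism of algebras.

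\begin{prop}\label{lift}
Let $\chi_0$ be a character of $CA$. Suppose that there are polynomial curves $g_1,g_2,\ldots$, a set $K\subseteq I$, an index $i\in I\setminus K$ and a sequence $a\in\F^\N$ such that:
\begin{itemize}
\item[(i)] The vectors $\dot g_jv_{\La_i}$, $j\in\N$, span an infinite-dimensional space.
\item[(ii)] For every homogeneous $\phi\in CA$, the function $\gamma_K(\phi)$ is constant equal to $\chi_0(\phi)$ on some $E_m(a)$.
\end{itemize}
Then the fibre of $\rho$ over $Q(\chi_0)$ has exactly $2^\kappa$ elements.
\end{prop}

\Proof Consider $v:\Af\to L(\La_i)$, $v(\xi):=g(\xi)v_{\La_i}$. At $p\in\Af_n$, its partial derivative with respect to $\xi_j$, $j>n$, is $g(p)\,\dot g_jv_{\La_i}$. By (i) the differential has infinite rank at every point.

Let $\chi$ run through the characters given by Theorem \ref{ext}. By (ii), each $\chi\circ\gamma_K$ is a character of $CA_f$ extending $\chi_0$. So its point lies over $Q(\chi_0)$. Since $\La_i\in P^+(K)$, these $2^\kappa$ characters are pairwise distinct on $L(\La_i)^*$.

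A character is determined by its point up to one scalar in each of the countably many degrees. Hence at most $\kappa^{\aleph_0}=\kappa$ characters have the same point, and the fibre has at least $2^\kappa$ elements. It has no more, because $|CA_f|=\kappa$.
\qed

The curves will be built from the following roots.

\begin{lem}\label{roots}
Let $i$ lie in a component $I_1$ of $I$ which is not of finite type. Then $\al_i$ occurs in positive real roots $\beta$ of arbitrarily large height. For every such root, $\La_i(\beta^\vee)>0$ and $\g_{-\beta}v_{\La_i}\neq\{0\}$.
\end{lem}

\Proof Let $S$ be the set of $j\in I_1$ such that $\al_j$ occurs in only finitely many positive real roots. Let $j\in S$ and $a_{jk}<0$. If a positive real root $\beta$ contains $\al_k$ but not $\al_j$, then $\beta(h_j)<0$, so $\sigma_j\beta$ is a positive real root containing $\al_j$. Hence there are only finitely many such $\beta$, and $k\in S$.

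Thus $i\in S$ would give $S=I_1$. Then $I_1$ would have finitely many real roots, contrary to Proposition 4.9 of \cite{K}. This proves the first statement. The second holds because $\beta^\vee$ is a positive combination of the $h_j$ for which $\al_j$ occurs in $\beta$.
\qed

\subsection{The fibres of the restriction map}

\begin{thm}\label{main}
Let $\F$ be algebraically closed of characteristic zero, with $|\F|^{\aleph_0}=|\F|$. If $A$ is not of finite type, then every fibre of
\[
 \rho:\PCAfF\to\PCAF
\]
has exactly $2^{|\F|}$ elements. In particular, $\rho$ is surjective.
\end{thm}

\Proof The map $\rho$ is $G$-equivariant. By Theorem \ref{mok} (a) and (\ref{dec}) it suffices to treat the points $uP(J)$ with $u\in U_f^-$. We verify the hypotheses of Proposition \ref{lift} in two cases.

(a) Suppose that some $i\in I\setminus J$ lies in a component which is not of finite type. We take $K:=J$ and $\chi_0:=\chi_{u,J}$.

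The groups $U_f^-(k):=\exp(\prod_{\hgt(\beta)\geq k}\g_{-\beta})$, $k\in\N$, are normal in $U_f^-=U_f^-(1)$. The quotient $U_f^-(k)/U_f^-(k+1)$ is the additive group of $\bigoplus_{\hgt(\beta)=k}\g_{-\beta}$, which is spanned by the brackets $[f_{i_1},[f_{i_2},\ldots,f_{i_k}]\cdots]$. By the Campbell-Hausdorff formula, the $c$-fold multiple of such a bracket is the class of the iterated commutator of $\exp(cf_{i_1}),\exp(f_{i_2}),\ldots,\exp(f_{i_k})$. So $U^-\cap U_f^-(k)$ maps onto the quotient. Recursively we find
\[
 u_k\in U^-\cap U_f^-(k)\quad\mbox{with}\quad u_1u_2\cdots u_k\in u\,U_f^-(k+1)\qquad(k\in\N).
\]

Write $u_k=\prod_l\exp(x_l)$ with $x_l\in\g_{-\delta_l}$ for positive real roots $\delta_l$, and set
\[
 g_{2k-1}(t):=\prod_l\exp(t^{\hgt(\delta_l)}x_l).
\]
This is the image of $u_k$ under the endomorphism of $U_f^-$ induced by multiplying each $\g_{-\beta}$ by $t^{\hgt(\beta)}$. Hence $g_{2k-1}(t)\in U_f^-(k)$ for all $t$, and $g_{2k-1}(1)=u_k$.

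By Lemma \ref{roots} there are distinct positive real roots $\beta_k$ containing $\al_i$, with $\hgt(\beta_k)\geq k$. Choose $0\neq y_k\in\g_{-\beta_k}$ and set $g_{2k}(t):=\exp(ty_k)\in U_f^-(k)$. The vectors $\dot g_{2k}v_{\La_i}=y_kv_{\La_i}$ are nonzero and have distinct weights. This gives (i).

Let $a:=(1,0,1,0,\ldots)$. For $\xi\in E_{2k}(a)$ we have
\[
 g(\xi)\in u_1\cdots u_k\,U_f^-(k+1)=u\,U_f^-(k+1).
\]
So $g(\xi)v_\La-uv_\La$ has depth at least $k+1$, for every $\La$. This gives (ii).

(b) Suppose that $J$ contains all components which are not of finite type. Then $L(\La)$ is finite-dimensional for every $\La\in P^+(J)$. By Lemma \ref{thin} the point $uP(J)$ lies in $G\,P(J)$, so we may assume $u=1$. Choose $i$ in a component $I_1\subseteq J$ which is not of finite type. We take $K:=J\setminus\{i\}$, $\chi_0:=\chi_{1,J}$ and $a:=(1,1,1,\ldots)$. The curves will be chosen so that they push $v:=v_{\La_i}$ to ever larger depth.

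Let $L^d$ be the space of vectors of $L(\La_i)$ of depth at least $d$. For every polynomial curve $g$ and every $d$ there is a $d'$ with $g(t)L^{d'}\subseteq L^d$ for all $t\in\F$. Indeed, $L^d$ is the common kernel of finitely many $\phi\in L(\La_i)^{(*)}$. Since $L(\La_i)^{(*)}$ is integrable, the forms $\phi\circ g(t)$ span a finite-dimensional subspace of it, and this subspace kills some $L^{d'}$.

Set $d_1:=1$. Given $d_k$, choose by Lemma \ref{roots} a positive real root $\beta_k\notin\{\beta_1,\ldots,\beta_{k-1}\}$ containing $\al_i$, with $\hgt(\beta_k)\geq d_k$. Choose $x_k\in\g_{\beta_k}$ and $y_k\in\g_{-\beta_k}$ with $[x_k,y_k]=\beta_k^\vee$, and set
\[
 g_k(t):=\exp(tx_k)\exp(-ty_k)\exp(tx_k).
\]
Then choose $d_{k+1}$ so large that
\begin{equation}\label{gap}
 g_k(t)L^{d_{k+1}}\subseteq L^{d_k}\ \mbox{ for all }t\in\F,\qquad g_1(1)\cdots g_k(1)\,L^{d_{k+1}}\subseteq L^k .
\end{equation}
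We have $\dot g_kv=-y_kv$, so (i) holds as in (a).

The weights of $g_k(t)v$ have the form $\La_i-r\beta_k$ with $r\geq0$. The element $g_k(1)$ represents the reflection in $\beta_k$, and $\La_i(\beta_k^\vee)>0$. Therefore
\begin{equation}\label{refl}
 g_k(t)v\in\F v+L^{d_k}\ \mbox{ for all }t\in\F,\qquad g_k(1)v\in L^{d_k}.
\end{equation}
For $\xi\in\Af$ put $z_k:=g_k(\xi_k)g_{k+1}(\xi_{k+1})\cdots v$. Then $z_k=v$ for large $k$. By descending induction, (\ref{gap}) and (\ref{refl}) show that $z_k\in\F v+L^{d_k}$ for all $k$, and that $z_k\in L^{d_k}$ if $\xi_k=1$. For $\xi\in E_{k+1}(a)$ we conclude
\[
 g(\xi)v=g_1(1)\cdots g_k(1)\,z_{k+1}\in L^k .
\]

Now let $\La\in P^+(K)$, and write $\La=M+n\La_i$ with $M\in P^+(J)$ and $n\geq0$. The roots $\beta_k$ have support in $I_1\subseteq J$, so $g(\xi)$ fixes $v_M$. The embedding $L(\La)\to L(M)\otimes L(\La_i)^{\otimes n}$ preserves weights, and it maps $g(\xi)v_\La$ to $v_M\otimes(g(\xi)v)^{\otimes n}$.

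If $n=0$, then $g(\xi)v_\La=v_\La$ for all $\xi$. If $n\geq1$, then $g(\xi)v_\La$ has depth at least $k$ for $\xi\in E_{k+1}(a)$. In this case every $\phi\in L(\La)^{(*)}$ has $\gamma_K(\phi)=0$ on some $E_m(a)$. Outside $P^+(K)$ both $\gamma_K$ and $\chi_0$ vanish. This gives (ii).
\qed

We can now answer the question of Section 5 (b) of \cite{M3}.

\begin{cor}\label{answer}
Let $\F$ be as in Theorem \ref{main}, for example $\F=\C$.
\begin{itemize}
\item[(a)] The $G_{fp}$-space $\PCAfF$ is isomorphic to $\dot{\bigcup}_{J\subseteq I}G_{fp}/(P_{fp})_J$ if and only if $A$ is of finite type. Otherwise the two sets do not even have the same cardinality.
\item[(b)] Let $A$ be not of finite type, and let $D$ be a graded subalgebra with $CA\subseteq D\subseteq CA_f$. Then the restriction map $\Proj(D)(\F)\to\PCAF$ is surjective. In particular, $\Proj(D)(\F)$ contains points which do not come from the building.
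\end{itemize}
\end{cor}

\Proof To (a): In finite type all $L(\La)$ are finite-dimensional. So every point is continuous, and Theorem \ref{exact} (b) applies. Otherwise $\PCAfF$ has $2^\kappa$ elements. The union of the thin flag spaces is in bijection with $\Omega$, and $|\Omega|\leq\kappa$ because $G$ is generated by $\kappa$ elements.

To (b): The surjective map $\rho$ factors through $\Proj(D)(\F)$. For $g\in G_{fn}\setminus G$ the point $gP(\emptyset)$ does not lie in $\omega(\Omega)$, by Theorem \ref{mok} (a).
\qed

\section{The good actions of the face monoid which have a model}

Let $\F$ be any field of characteristic zero. One might hope to find further good actions among the many discontinuous points, or in the spectra of other algebras. We show that this is impossible.

Let $(V_m)$ be any family of modules in ${\mathcal O}^p_{int}$, and for each $m$ let $D_m$ be $V_m^{(*)}$ or $V_m^*$. Let $\mathcal Q$ be the set of families $(Q_m)$ of subspaces $Q_m\subseteq D_m$ of codimension at most one. The face monoid acts on $\mathcal Q$ by
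\[
 (gQ)_m:=\{\phi\in D_m\mid\phi\circ g\in Q_m\}.
\]
A {\it model} of an action of $\GD$ on $\Omega$ is a $\GD$-equivariant injection $\Omega\to\mathcal Q$, for some choice of the $V_m$ and $D_m$.

Suppose that $D=\bigoplus_mD_m$ is a graded algebra for which the maps $\phi\mapsto\phi\circ g$ are algebra endomorphisms. Then $\Proj(D)(\F)$ is a $\GD$-invariant subset of $\mathcal Q$. So the definition covers $\omega$, $\omega_f$, and every equivariant embedding of $\Omega$ into the $\F$-valued points of such an algebra.

\begin{thm}\label{unique}
Good action 1 is the only good action of $\GD$ on $\Omega$ which has a model. In particular, good action 2 has no model whenever it differs from good action 1.
\end{thm}

\Proof Good action 1 has the model $\omega$. Let $\bullet$ be a good action with a model $\iota$. Let $\Th$, $J$, $y$ and $K$ be as in (\ref{ga}), and set $z:=e(R(\Th))n_y$. By the first formula of (\ref{facts}) we have
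\[
 g_1e(R(\Th))g_2\bullet hP_J=g_1\,p^-_\Th(a)\,(z\bullet P_J).
\]
So it suffices to show $z\bullet P_J=P_K$. Write $z\bullet P_J=bP_{J'}$ with $b\in G$.

(a) The family $\iota(P_J)$ is fixed by $P_J\supseteq B$. By Lemma \ref{torus} it has the form $(x_m^\bot)$, where $x_m\in V_m$ is zero or a weight vector spanning a $P_J$-stable line. In the second case $x_m$ is a highest weight vector, and its weight $M_m$ lies in $P^+(J)$.

By the second formula of (\ref{facts}), $zx_m=0$ if $M_m\notin P^+(K)$. If $M_m\in P^+(K)$, then $P_K$ stabilizes $\F x_m$. Since $n_y\in P_K$, the vector $zx_m$ is then a nonzero multiple of $x_m$. In all cases $P_K$ fixes $(zx_m)^\bot$. Hence $P_K$ fixes $\iota(z\bullet P_J)$. As $\iota$ is injective, we get
\[
 P_K\subseteq bP_{J'}b^{-1}.
\]

(b) We have $z\in\widehat P_K$ and $P_K\leq P_J$. Since the action is good, $P_K=z\bullet P_K\leq z\bullet P_J$. This means $bP_{J'}\subseteq P_K$, so $b\in P_K$ and $P_{J'}\subseteq P_K$. By (a) we also have $P_K=b^{-1}P_Kb\subseteq P_{J'}$. Therefore $bP_{J'}=P_K$.
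\qed

\section{Some open questions}

\begin{itemize}
\item[(a)] Let $A$ be not of finite type, and let $\F$ be a field which does not satisfy $(*)$, such as $\mathbb{Q}$, $\overline{\mathbb{Q}}$ or $\mathbb{R}$. Does $\PCAfF$ contain a discontinuous point? Remark \ref{real} shows that Theorem \ref{ext} fails over $\mathbb{R}$. A construction over this field would have to use more of the structure of $CA_f$ than our proof does.
\item[(b)] Theorem \ref{unique} determines the good actions which have a model. The problem from \cite{M2} of determining all good actions is not settled by it.
\end{itemize}

\begin{thebibliography}{MMM}
\bibitem[BV]{BV} A.~Bouthier, E.~Vasserot, On the geometric Satake equivalence for Kac-Moody groups, arXiv:2510.11466.
\bibitem[DE]{DE} P.~G.~Dixon, J.~Esterle, Michael's problem and the Poincar\'e-Fatou-Bieberbach phenomenon, Bull. Amer. Math. Soc. 15 (1986), 127--187.
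\bibitem[ESS]{ESS} D.~Erman, S.~V~Sam, A.~Snowden, Big polynomial rings and Stillman's conjecture, Invent. Math. 218 (2019), 413--439.
\bibitem[K]{K} V.~G.~Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem[Kas]{Kas} M.~Kashiwara, The flag manifold of Kac-Moody Lie algebra, in: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 161--190.
\bibitem[Kat]{Kat} S.~Kato, Frobenius splitting of thick flag manifolds of Kac-Moody algebras, arXiv:1707.03773.
\bibitem[Ku]{Ku} S.~Kumar, Kac-Moody groups, their flag varieties and representation theory, Progress in Mathematics 204, Birkh\"auser, 2002.
\bibitem[M1]{M1} C.~Mokler, An analogue of a reductive algebraic monoid whose unit group is a Kac-Moody group, Mem. Amer. Math. Soc. 174 (2005), no.~823.
\bibitem[M2]{M2} C.~Mokler, Actions of the face monoid associated to a Kac-Moody group on its building, arXiv:math/0609726.
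\bibitem[M3]{M3} C.~Mokler, An algebraic geometric model of an action of the face monoid associated to a Kac-Moody group on its building, arXiv:0906.5059.
\bibitem[PK]{PK} D.~H.~Peterson, V.~G.~Kac, Infinite flag varieties and conjugacy theorems, Proc. Nat. Acad. Sci. U.S.A. 80 (1983), 1778--1782.
\end{thebibliography}

\end{document}
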